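\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bfA}{{\mathbf A}}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\XEG}{{\mathcal X}_{\rm EG}}
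\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\cl}{{}^{\rm cl}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\Nilp}{{\rm Nilp}}
\newcommand{\ANilp}{{\mathbf{Nilp}}}
\newcommand{\Ani}{{\mathbf{Ani}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Vect}{Vect}

\begin{document}
\title{A short proof that the derived Emerton--Gee stack is classical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\bQ_p$. Min proved that the derived stack $\calX$ of Laurent $F$-crystals on $(\calO_K)_{\Prism}$ agrees, on truncated animated rings, with the sheafified left Kan extension of the Emerton--Gee stack. We give a shorter proof. It works for all $p$-nilpotent animated rings, so no nilcompletion is needed. The underlying classical stack is identified by a single approximation result for \'etale $\varphi$-modules, and classicality follows by counting equations on a smooth chart.
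\end{abstract}

\tableofcontents

\section{Introduction}

Moduli stacks of Langlands parameters form the spectral side of the categorical local Langlands correspondence. For $l\neq p$ they are local complete intersections of the expected dimension, and so carry no derived structure (\cite{DHKM20}, \cite{Zhu20}, \cite{FS21}). For $l=p$ their role is played by the stack $\XEG$ of rank $d$ \'etale $(\varphi,\Gamma)$-modules attached to a finite extension $K$ of $\bQ_p$ (\cite{EG23}, \cite{EGH22}).

Min \cite{Min23} introduced a derived stack $\calX$ which classifies Laurent $F$-crystals on the absolute prismatic site of $\calO_K$, and showed that it extends $\XEG$ and is classical up to nilcompletion. The purpose of this paper is to prove this more simply, and without the nilcompletion.

\begin{thm}[Theorem \ref{main1}]\label{intro1}
The restriction $\cl\calX$ of $\calX$ to discrete rings is equivalent to $\XEG$.
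\end{thm}

\begin{thm}[Theorem \ref{main2}]\label{intro2}
Let $(\Lan\XEG)^{\#}$ be the \'etale sheafification of the left Kan extension of $\XEG$ to animated rings. Then $(\Lan\XEG)^{\#}(R)\to\calX(R)$ is an equivalence for every $p$-nilpotent animated ring $R$.
\end{thm}

Theorem \ref{intro1}, and Theorem \ref{intro2} for truncated $R$, are \cite[Theorems 1.1 and 1.2]{Min23}. Min's proof of classicality applies the criterion \cite[Chapter 1, Proposition 8.3.2]{GR17}. He shows that both sides admit a deformation theory and are locally almost of finite type, and that their pro-cotangent complexes at finite type points are complexes. This reduces the problem to finite-field points. There he compares Laurent $F$-crystals with the derived Galois representations of \cite{GV18} and \cite{Zhu20}, and compares two different left Kan extensions, so that the theorem of B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP23} can be applied. The extension to reductive groups in \cite{Min24} follows the same route. We know of no other proof.

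We do not study the deformation theory of $(\Lan\XEG)^{\#}$ at all. Instead we take a smooth chart $\Spf A\to\XEG$ and prove the following.

\begin{prop}[Proposition \ref{key}]\label{intro3}
The induced map of derived prestacks $\Spf A\to\calX$ is formally smooth.
\end{prop}

By Nakayama's lemma this can be checked at closed points. Smoothness in the classical sense embeds the obstruction space of $\Spf A$ into that of $\calX$, which is $H^2(G_K,\ad\bar\rho)$. So $A$ is locally cut out by at most $h^2=\dim H^2(G_K,\ad\bar\rho)$ equations. By \cite{BIP23} its codimension is exactly $h^2$. Hence the obstruction spaces agree and the equations form a regular sequence, which proves Proposition \ref{intro3}. It follows formally that a smooth atlas of $\XEG$ is also an atlas of $\calX$, with the same \v{C}ech nerve. This is Theorem \ref{intro2}. No pro-complexes or derived representations occur.

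Theorem \ref{intro1} and the computation of the tangent complex of $\calX$ both come from Proposition \ref{approx}, which says that \'etale $\varphi$-modules do not see the completion of a filtered colimit of complete rings. It has no finiteness hypothesis, so we can apply it to all prisms and all coefficient rings at once. This removes the Breuil--Kisin prism, the reduction to finite type coefficients, and the reduction to basic fields from the argument.

\begin{rmk}
We use no result of \cite{Min23} or \cite{Min24}, but we keep three ideas from \cite{Min23}: the passage through perfect prisms, the description of the tangent complex by the Herr complex, and the reduction to finite fields. Proposition \ref{approx} builds on the contraction argument of \cite[Lemma 9.2]{BS22} and on the invariance of \'etale $\varphi$-modules under perfection in \cite[\S2.6]{EG23}, \cite{Wu21} and \cite{BS23}. The count of equations goes back to Mazur \cite{Maz89}, and also underlies \cite[Lemma 7.5]{GV18}. For ind-schemes, Gaitsgory--Rozenblyum \cite{GR14} already deduce classicality from formal smoothness.
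\end{rmk}

\begin{rmk}
The deep inputs are those of \cite{Min23}, and we do not reprove them. They are Drinfeld--Mathew descent (Theorem \ref{descent}), the results of Emerton--Gee on the classical stack (Theorem \ref{EG}), and the dimension of the classical framed deformation ring (Theorem \ref{BIP}).
\end{rmk}

\subsection*{Convention}
\begin{enumerate}
\item $\ANilp$ is the $\infty$-category of animated rings $R$ with $p$ nilpotent in $\pi_0R$. Such a ring is a $\bZ_p$-algebra in a unique way. $\Nilp\subset\ANilp$ consists of the discrete rings. A derived (resp.\ classical) prestack is a functor from $\ANilp$ (resp.\ $\Nilp$) to the $\infty$-category $\Ani$ of anima. We work in a fixed universe.
\item Tensor products and completions are derived unless we say otherwise, and ``complete'' means derived complete.
\item $C(X,Y)$ is the set of continuous maps from $X$ to $Y$.
\end{enumerate}

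\section{\texorpdfstring{$\cl\calX\simeq\XEG$}{The classical comparison}}

In this section we rewrite $\calX$ in terms of the cyclotomic tower, and deduce the following.

\begin{thm}\label{main1}
The classical prestacks $\cl\calX$ and $\XEG$ are naturally equivalent.
\end{thm}

\subsection{\texorpdfstring{\'Etale $\varphi$-modules}{Etale phi-modules}}

Let $C$ be an animated ring with an endomorphism $\varphi$. We write $\Phi(C)$ for the $\infty$-category of finite projective $C$-modules $E$ with an isomorphism $\varphi^*E\simeq E$, and $\Phi_d(C)$ for the anima of those of rank $d$. Put $E^{\varphi=1}=\fib(\varphi-1:E\to E)$. Then $\Map(E,E')$ is the underlying anima of $(E^\vee\otimes E')^{\varphi=1}$. As $\Phi(C)$ is the equalizer of $\varphi^*$ and the identity of $\Vect(C)$, it is idempotent complete and commutes with filtered colimits in $C$.

\begin{dfn}
A $\varphi$-equivariant map $C\to C'$ is a \emph{$\varphi$-equivalence} if
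\begin{enumerate}
\item[(a)] $E^{\varphi=1}\to(E\otimes_CC')^{\varphi=1}$ is an equivalence for all $E\in\Phi(C)$, and
\item[(b)] $\Phi(C)\to\Phi(C')$ is essentially surjective.
\end{enumerate}
\end{dfn}

Condition (a) implies full faithfulness, so a $\varphi$-equivalence induces $\Phi(C)\simeq\Phi(C')$. It also induces $\Phi_d(C)\simeq\Phi_d(C')$. Indeed, suppose $E\otimes_CC'$ has rank $d$. The locus where $E$ has rank $\neq d$ is open, closed and $\varphi$-invariant. Its ring of functions is an object of $\Phi(C)$ which vanishes in $\Phi(C')$, and so it is zero.

\begin{lem}\label{contraction}
Let $N$ be a discrete $t$-complete $\bZ[t]$-module, and let $\psi:N\to N$ be additive with $\psi(tx)=t^p\psi(x)$. Then $1-t\psi$ is bijective.
\end{lem}

\begin{proof}
Put $\psi_n=t^{(p-1)n}\psi$ and $K_n=[N\xrightarrow{1-t\psi_n}N]$. Since $\psi_n\circ t=t\psi_{n+1}$, we have maps of complexes $t:K_{n+1}\to K_n$ and $\psi_n:K_n\to K_{n+1}$. Their composites $t\psi_n$ and $t\psi_{n+1}$ are the identity on cohomology. Hence $K_0\simeq R\varprojlim_tK_n$, and this vanishes because $N$ is $t$-complete.
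\end{proof}

\begin{prop}\label{approx}
Let $(B_i)$ be a filtered system of animated rings with compatible endomorphisms $\varphi$ and a compatible element $t\in\pi_0B_i$ satisfying $\varphi(t)=t^p$. Assume that each $B_i$ is $t$-complete. Let $B=\varinjlim B_i$, with $t$-completion $\widehat B$. Then $B[\frac1t]\to\widehat B[\frac1t]$ is a $\varphi$-equivalence.
\end{prop}

\begin{proof}
We will use twice that multiplying a basis by $t^m$ multiplies the matrix of $\varphi$ by $t^{(p-1)m}$.

(a) Let $Q$ be the cofiber of $B\to\widehat B$; the element $t$ acts invertibly on it. For $E\in\Phi(B[\frac1t])$ we must show that $1-\varphi$ is bijective on
\[
\pi_j(E\otimes_BQ)=\pi_0E\otimes_{\pi_0B}\pi_jQ .
\]
Add to $\pi_0E$ a complementary projective module on which $\varphi$ is zero, and rescale a basis of the sum. The operator becomes $1-tF\varphi$ on $(\pi_jQ)^n$, for some $F\in M_n(\pi_0B)$. By Lemma \ref{contraction}, $1-tF\varphi$ is bijective on $(\pi_j\widehat B)^n$, and on $(\pi_jB_i)^n$ for all large $i$. So it is bijective on $(\pi_jB)^n$, and then on $(\pi_jQ)^n$ by the five lemma.

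(b) Write $C=\widehat B[\frac1t]$ and let $E\in\Phi(C)$. Following \cite[Lemma 5.2.14]{EG21}, choose $P$ with $E\oplus P\simeq C^r$. Then
\[
\varphi^*(P\oplus C^r)\simeq\varphi^*P\oplus E\oplus P\simeq\varphi^*(P\oplus E)\oplus P\simeq C^r\oplus P,
\]
so $E$ is a summand in $\Phi(C)$ of an object whose underlying module is free. By (a) and idempotent completeness, the essential image of $\Phi(B[\frac1t])$ is closed under summands. So we may assume that $E$ is free, of rank $n$ say.

After rescaling a basis, the matrix of $\varphi$ comes from some $F\in M_n(\pi_0\widehat B)$. There are $G\in M_n(\pi_0\widehat B)$ and $h\geq0$ with $FG=GF=t^h$. Since $\pi_0B$ and $\pi_0\widehat B$ agree modulo $t^{2h+1}$, we can choose $F',G'\in M_n(\pi_0B)$ congruent to $F,G$ modulo $t^{2h+1}$. Then $F'G'\in t^h(1+tM_n(\pi_0B))$. The element $t$ lies in the Jacobson radical of every $t$-complete ring, hence in that of $\pi_0B$. So $F'$ is invertible over $\pi_0B[\frac1t]$ and defines an object $E'\in\Phi(B[\frac1t])$.

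Write $F'=F+t^{2h+1}H$. As $(p-1)(h+1)-h\geq1$, Lemma \ref{contraction} gives $Y\in M_n(\pi_0\widehat B)$ with
\[
Y-t^{(p-1)(h+1)-h}F'\varphi(Y)G=HG.
\]
Multiplying on the right by $t^{h+1}F$, we find that the invertible matrix $X=1+t^{h+1}Y$ satisfies $XF=F'\varphi(X)$. A representative of $X$, together with a homotopy witnessing this equality, is an isomorphism $E\simeq E'\otimes_{B[1/t]}C$ in $\Phi(C)$.
\end{proof}

Fix $a\geq1$ and let $\Lambda$ be $\bZ_p$ or $\bZ/p^a$. Let $B$ be a discrete $\Lambda$-algebra with an endomorphism $\varphi$ and an element $t$ such that $\varphi(t)\equiv t^p \bmod p^a$. For an animated $\Lambda$-algebra $R$ with $p^a=0$ in $\pi_0R$, we put
\[
B\{R\}=(B\otimes_\Lambda R)^\wedge_t[\tfrac1t].
\]

\begin{cor}\label{three}
\begin{enumerate}
\item The map $B\{R\}\to(\varinjlim_\varphi B)\{R\}$ is a $\varphi$-equivalence.
\item For a filtered system $(R_i)$, the map $\varinjlim B\{R_i\}\to B\{\varinjlim R_i\}$ is a $\varphi$-equivalence.
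\item If the kernel and cokernel of $B\to B'$ are killed by a power of $t$, then $B\{R\}\simeq B'\{R\}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $C=B\{R\}$ and $E\in\Phi(C)$. The structure map $\varphi^*E\to E$ is an isomorphism in $\Phi(C)$. It identifies $E\to\varphi^*E$ with $\varphi:E\to E$, which is the identity on the kernel and cokernel of $\varphi-1$ on $\pi_*E$. So $\varphi:C\to C$ is a $\varphi$-equivalence, and therefore so is $C\to\varinjlim_\varphi C$. Now apply Proposition \ref{approx} to the sequence of copies of $(B\otimes_\Lambda R)^\wedge_t$ with transition maps $\varphi$.

(2) Apply Proposition \ref{approx} to the rings $(B\otimes_\Lambda R_i)^\wedge_t$.

(3) A power of $t$ acts as zero on the cofiber of $B\to B'$ in the derived category of $B$. This persists after tensoring with $R$ and completing.
\end{proof}

\subsection{\texorpdfstring{The derived stack $\calX$}{The derived stack X}}

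The site $(\calO_K)_\Prism$ consists of the bounded prisms $(A,I)$ with a map $\calO_K\to A/I$.

\begin{dfn}[\cite{Min23}]\label{defX}
For $R\in\ANilp$, the anima of Laurent $F$-crystals of rank $d$ with coefficients in $R$ is
\[
\calX(R)=\varprojlim_{(A,I)\in(\calO_K)_\Prism}\Phi_d\big((A\otimes_{\bZ_p}R)^\wedge_I[\tfrac1I]\big).
\]
\end{dfn}

\begin{thm}[Drinfeld--Mathew, {\cite[Theorem 5.8]{Mat22}}]\label{descent}
Let $B$ be a connective $E_\infty$-ring and $I\subset\pi_0B$ a finitely generated ideal. On connective $E_\infty$-$B$-algebras, the functor $S\mapsto\Vect(\Spec(S^\wedge_I)\setminus V(I))$ satisfies $I$-completely faithfully flat descent.
\end{thm}

Hence the term inside the limit in Definition \ref{defX} satisfies flat descent both in $(A,I)$ and in $R$. In particular $\calX$ is an \'etale sheaf.

Let $K_\cyc$ be the cyclotomic $\bZ_p$-extension of $K$, with Galois group $\Gamma$, residue field $k_\infty$ and completion $L$. Write $k_\infty((\varpi))$ for its field of norms, so that $\calO_L^\flat$ is the $\varpi$-completed perfection of $k_\infty[[\varpi]]$. The action of $\Gamma$ makes $W^\bullet=W(C(\Gamma^\bullet,\calO_L^\flat))$ a cosimplicial ring. If $M$ is an object of $\ANilp$, or a module over one, we put
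\[
\tA^n_M=(W^n\otimes_{\bZ_p}M)^\wedge_{[\varpi]}\big[\tfrac1{[\varpi]}\big].
\]
The element $[\varpi]$ is a nonzerodivisor in $W^n$, and each $W^n/[\varpi]^m$ is $p$-torsion free. So the groups $\pi_j(W^n/[\varpi]^m\otimes M)=W^n/[\varpi]^m\otimes\pi_jM$ form a tower of surjections, and
\begin{equation}\label{texact}
\pi_j(\tA^n_M)=\tA^n_{\pi_jM}.
\end{equation}

\begin{prop}\label{cyclotomic}
For $R\in\ANilp$ there is a natural equivalence $\calX(R)\simeq\Tot\Phi_d(\tA^\bullet_R)$.
\end{prop}

\begin{proof}
All the maps below are natural in $R$. To check that they are equivalences we may choose a $\bZ/p^a$-algebra structure on $R$. Write $F(A)=\Phi_d((A\otimes R)^\wedge_I[\frac1I])$.

\textbf{Step 1}: we pass to perfect prisms. For any prism $(A,I)$, the ideal $I^p$ has a generator $t_0$ \cite[Lemma 3.6]{BS22}, and $t=t_0^{p^{a-1}}$ satisfies $\varphi(t)\equiv t^p\bmod p^a$. The initial perfect prism under $A$ is $A_{\rm perf}=(\varinjlim_\varphi A)^\wedge_{(p,I)}$ \cite[Lemma 3.9]{BS22}. Corollary \ref{three}(1) gives $F(A)\simeq F(A_{\rm perf})$. Thus $F$ is right Kan extended from perfect prisms, and $\calX(R)$ is its limit over them. They are the prisms $W(S^\flat)$ for $S$ a perfectoid $\calO_K$-algebra \cite[Theorem 3.10]{BS22}.

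\textbf{Step 2}: we descend along $\calO_L$. By Andr\'e's lemma \cite[Theorem 7.14]{BS22}, every such $S$ has a $p$-completely faithfully flat perfectoid cover $S'$ in which each nonconstant monic polynomial has a root. As $\calO_{K_\cyc}$ is the union of a tower of monogenic extensions of $\calO_K$, there is an $\calO_K$-map $\calO_L\to S'$. So $\calO_L$ covers the final object of the perfect site, and Theorem \ref{descent} gives
\[
\calX(R)\simeq\Tot F(W(S^{\bullet\flat})).
\]
Here $S^n$ is the coproduct of $n+1$ copies of $\calO_L$ in perfectoid $\calO_K$-algebras. It exists by \cite[Corollary 7.3]{BS22}, since the $p$-completed tensor product is semiperfectoid.

\textbf{Step 3}: we compute the \v{C}ech nerve (cf.\ \cite[Lemma 5.3]{Wu21}). The action of $\Gamma$ gives a cosimplicial map $S^\bullet\to C(\Gamma^\bullet,\calO_L)$. We use two standard facts (\cite[Lemmas 3.20 and 3.21]{BMS18}, \cite[\S2.1]{CS24}). If $P$ is a perfectoid Tate ring, then $P^\circ$ is a perfectoid ring. If $S$ is a perfectoid $\calO_L$-algebra, then $S[\frac1p]$ is a perfectoid Tate ring, and $S^\flat\to(S[\frac1p]^\circ)^\flat$ has kernel and cokernel killed by $\varpi$.

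Let $P$ be a perfectoid Tate $K$-algebra. Since $P^\circ$ is integrally closed and $p$-complete, a continuous $K$-map to $P$ from either $S^n[\frac1p]$ or $C(\Gamma^n,L)$ is the same as an $(n+1)$-tuple of $K$-maps $K_\cyc\to P$. Hence $S^n[\frac1p]=C(\Gamma^n,L)$. It follows that $W(S^{n\flat})/p^a\to W^n/p^a$ has kernel and cokernel killed by a power of $[\varpi]$. The ideals $(p,I)$ and $(p,[\varpi])$ have the same radical, so Corollary \ref{three}(3) gives $F(W(S^{n\flat}))\simeq\Phi_d(\tA^n_R)$.
\end{proof}

\subsection{\texorpdfstring{The classical stack $\cl\calX$}{The classical stack}}

We recall the definitions from \cite[Chapter 2]{EG23}. Fontaine's ring $\bfA_K\subset W(L^\flat)$ is stable under $\varphi$ and $\Gamma$. It is the $p$-completion of $W(k_\infty)((T))$, where $T$ lifts $\varpi$. If $M$ is an object of $\Nilp$, or a discrete module over one, put
\[
\bfA_M=(W(k_\infty)\otimes_{\bZ_p}M)((T)),
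\]
with its $T$-adic topology. For $R\in\Nilp$, the actions of $\varphi$ and $\Gamma$ extend continuously and $R$-linearly to $\bfA_R$. In the same way the inclusion $\bfA_K\subset W(L^\flat)$ extends to a $(\varphi,\Gamma)$-equivariant map $\bfA_R\to\tA^0_R$. The groupoid $\XEG(R)$ consists of the objects of $\Phi_d(\bfA_R)$ with a continuous semilinear $\Gamma$-action commuting with $\varphi$.

The subring $W(k_\infty)[[T]]$ need not be $\varphi$-stable. Modulo $p^a$ this can be repaired.

\begin{lem}\label{lattice}
Let $\Lambda=\bZ/p^a$. There is a $\varphi$-stable subring $B\subset\bfA_K/p^a$ and an element $t\in B$ with $\varphi(t)=t^p$ such that, for all discrete $\Lambda$-algebras $R$, the map $\bfA_R\to\tA^0_R$ is identified with $B\{R\}\to(\varinjlim_\varphi B)\{R\}$. In particular this map is a $\varphi$-equivalence.
\end{lem}

\begin{proof}
We work inside $W_a(L^\flat)$. As $T\equiv[\varpi]\bmod p$, the element $u=T^{p^{a-1}}$ equals $[\varpi]^{p^{a-1}}$. So $\varphi(u)=u^p$, and $W_a(k_\infty)[[u]]$ is a $\varphi$-stable subring of $W_a(\calO_L^\flat)$. The ring $\bfA^+=W_a(k_\infty)[[T]]$ is finite over this subring. Hence some positive power $t$ of $u$ satisfies
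\[
t\varphi(\bfA^+)\subset\bfA^+\quad\text{and}\quad t\bfA^+\subset W_a(\calO_L^\flat).
\]
Put $B=W_a(k_\infty)+t\bfA^+$. It is a subring of $W_a(\calO_L^\flat)$, and it is $\varphi$-stable because $\varphi(t\bfA^+)\subset t^{p-1}\bfA^+$. As $t\bfA^+\subset B\subset\bfA^+$, the proof of Corollary \ref{three}(3) gives $B\{R\}=(\bfA^+\otimes_\Lambda R)^\wedge_t[\frac1t]=\bfA_R$.

The ring $B/p=k_\infty+tk_\infty[[\varpi]]$ has the same perfection as $k_\infty[[\varpi]]$. So the map
\[
(\varinjlim\nolimits_\varphi B)/t\to W_a(\calO_L^\flat)/t
\]
is an isomorphism modulo $p$. Both sides are flat over $\Lambda$, since each $B/t^m$ is free over $W_a(k_\infty)$ on a set of monomials. Thus the map is an isomorphism. As $t$ is a nonzerodivisor on both rings, $W_a(\calO_L^\flat)$ is the $t$-completion of $\varinjlim_\varphi B$, and $(\varinjlim_\varphi B)\{R\}=\tA^0_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
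Let $R\in\Nilp$, and let $R^n=C(\Gamma^n,R)$ be the ring of locally constant functions. Reducing modulo powers of $T$ or $[\varpi]$, and using the compactness of $\Gamma$, we get
\[
C(\Gamma^n,\bfA_R)=\bfA_{R^n},\qquad \tA^n_R=C(\Gamma^n,\tA^0_R)=\tA^0_{R^n}.
\]
By Lemma \ref{lattice} for the rings $R^n$, the cosimplicial map
\begin{equation}\label{decomplete}
C(\Gamma^\bullet,\bfA_R)\to\tA^\bullet_R
\end{equation}
is a $\varphi$-equivalence in each degree. Proposition \ref{cyclotomic} now gives $\calX(R)\simeq\Tot\Phi_d(C(\Gamma^\bullet,\bfA_R))$. An object of this groupoid is some $D\in\Phi_d(\bfA_R)$ with a descent datum. Since $D\otimes_{\bfA_R}C(\Gamma^n,\bfA_R)=C(\Gamma^n,D)$, a descent datum is a continuous semilinear $\Gamma$-action commuting with $\varphi$.
\end{proof}

\begin{rmk}
In \cite{Min23} the stack $\XEG$ is defined using $K(\zeta_{p^\infty})$ in place of $K_\cyc$. We have not yet used that $\Gamma\cong\bZ_p$, so the proof applies to that tower as well. In particular the two definitions agree.
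\end{rmk}

\section{\texorpdfstring{$\calX\simeq(\Lan\XEG)^{\#}$}{The derived comparison}}

Let $\Lan$ denote left Kan extension along $\Nilp\subset\ANilp$, and let $\#$ denote \'etale sheafification. By adjunction, Theorem \ref{main1} gives a map $(\Lan\XEG)^\#\to\calX$.

\begin{thm}\label{main2}
The map $(\Lan\XEG)^\#\to\calX$ is an equivalence of derived prestacks.
\end{thm}

We first state the facts about classical objects that enter the proof. Fix a topological generator $\gamma$ of $\Gamma$. The Herr complex of an abelian group $E$ with commuting actions of $\varphi$ and $\Gamma$ is
\[
\calC(E)=\fib(\gamma-1:E^{\varphi=1}\to E^{\varphi=1}).
\]
It lies in cohomological degrees $0,1,2$.

\begin{thm}[Emerton--Gee]\label{EG}
The following statements hold.\footnote{The body of \cite{EG23} works over the ring of integers $\calO$ of a large finite extension of $\bQ_p$. The statements descend along the finite flat map $\bZ_p\to\calO$; for the atlas in (1), take a Weil restriction.}
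\begin{enumerate}
\item {\rm(\cite[Theorem 1.2.1, \S3.4]{EG23})} $\XEG$ is a Noetherian formal algebraic stack with affine diagonal, and its reduced substack is of finite type over $\bF_p$.
\item {\rm(\cite[Theorem 5.1.22]{EG23})} If $R\in\Nilp$ is of finite type over $\bZ$ and $E$ is a projective \'etale $(\varphi,\Gamma)$-module over $\bfA_R$, then $\calC(E)$ is a perfect complex of $R$-modules.
\item {\rm(Fontaine and Herr; \cite{Her98}, \cite[\S\S3.6, 5.1]{EG23})} If $R\in\Nilp$ is finite, projective \'etale $(\varphi,\Gamma)$-modules over $\bfA_R$ are equivalent to continuous representations of $G_K$ on finite projective $R$-modules. This is compatible with base change and tensor operations, and $\calC$ computes Galois cohomology.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{BIP23}}]\label{BIP}
Let $\bF$ be a finite field of characteristic $p$ and let $\bar\rho:G_K\to\GL_d(\bF)$ be continuous. Its framed deformation ring $R^\square_{\bar\rho}$ over $W(\bF)$ has Krull dimension $1+d^2+d^2[K:\bQ_p]$.
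\end{thm}

\subsection{Tangent complexes}

This subsection is standard derived deformation theory; compare \cite[Chapter 1]{GR17}.

\begin{dfn}
In this paper a derived prestack $\calF$ is called \emph{cohesive} if
\begin{enumerate}
\item $\calF(R)\simeq\varprojlim_n\calF(\tau_{\leq n}R)$ for all $R$, and
\item $\calF(R_1\times_{R_0}R_2)\simeq\calF(R_1)\times_{\calF(R_0)}\calF(R_2)$ whenever $\pi_0R_1\to\pi_0R_0$ is surjective.
\end{enumerate}
\end{dfn}

Limits of cohesive prestacks are cohesive. Let $\calF$ be cohesive, let $x\in\calF(R)$, and let $M$ be a discrete $\pi_0R$-module. Since $R\oplus M[i]=R\times_{R\oplus M[i+1]}R$, the pointed anima
\[
\fib_x\big(\calF(R\oplus M[i])\to\calF(R)\big),\qquad i\geq0,
\]
form a spectrum $T_x\calF(M)$. For a map $f:\calF\to\calG$ of cohesive prestacks, let $T_xf(M)$ be the fiber of $T_x\calF(M)\to T_{f(x)}\calG(M)$. We write $T^i$ for $\pi_{-i}T$. Each of the following comes from applying $\calF$ to a pullback square of rings.
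\begin{enumerate}
\item[(T1)] $T_x\calF$ takes short exact sequences to fiber sequences. In particular $T^i_x\calF$ is additive, so its values are $\pi_0R$-modules by functoriality in $M$.
\item[(T2)] If $R\to R'$ sends $x$ to $x'$ and $M$ is a $\pi_0R'$-module, then $T_x\calF(M)\simeq T_{x'}\calF(M)$.
\item[(T3)] Let $n\geq0$, let $\delta:R\to R\oplus M[n+1]$ be a section of the projection, and let $R_\delta$ be the pullback of $\delta$ along the zero section. The fiber of $\calF(R_\delta)\to\calF(R)$ over $x$ is the anima of paths from $\delta_*x$ to $0$ in $\Omega^\infty(T_x\calF(M)[n+1])$. So $x$ lifts to $R_\delta$ if and only if $\delta_*x=0$ in $T^{n+1}_x\calF(M)$.
\end{enumerate}
If $R$ is discrete and $n=0$, then $R_\delta$ is an ordinary square-zero extension of $R$. For $n\geq1$, the map $\tau_{\leq n}R\to\tau_{\leq n-1}R$ has the form in (T3), with $M=\pi_nR$ \cite[Lemma 2.2.1.1]{TV08}.

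\begin{dfn}
A map $f:\calF\to\calG$ of cohesive prestacks is \emph{formally smooth} if $T^i_xf(M)=0$ for all $i\geq1$, all $R\in\Nilp$, all $x\in\calF(R)$ and all discrete $R$-modules $M$.
\end{dfn}

\begin{lem}\label{postnikov}
Let $f:\calF\to\calG$ and $f':\calF'\to\calG$ be formally smooth.
\begin{enumerate}
\item A point of $\calG(R)$ lifts to $\calF(R)$ if its image in $\calG(\pi_0R)$ lifts to $\calF(\pi_0R)$.
\item A map $g:\calF\to\calF'$ over $\calG$ is an equivalence if it is one on discrete rings.
\end{enumerate}
\end{lem}

\begin{proof}
By (T2) and (T3), for $n\geq1$ each fiber of
\begin{equation}\label{step}
\calF(\tau_{\leq n}R)\to\calF(\tau_{\leq n-1}R)\times_{\calG(\tau_{\leq n-1}R)}\calG(\tau_{\leq n}R)
\end{equation}
is an anima of paths in $\Omega^\infty(T_xf(\pi_nR)[n+1])$, for some $x\in\calF(\pi_0R)$. It is nonempty since $T^{n+1}_xf=0$. So we can lift along the whole Postnikov tower and pass to the limit. This proves (1).

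For (2), let $R$ be discrete and $x\in\calF(R)$. Then $T_xf(M)\to T_{g(x)}f'(M)$ is a map of connective spectra. It is an equivalence on $\Omega^\infty$, because $R\oplus M$ is discrete. So $T_xg(M)=0$. Hence the analogue of \eqref{step} for $g$ has contractible fibers. We conclude by induction on $n$ and passage to the limit.
\end{proof}

\subsection{\texorpdfstring{The tangent complex of $\calX$}{The tangent complex of X}}

\begin{prop}\label{tangent}
The derived prestack $\calX$ is cohesive. Let $R\in\Nilp$ be of finite type over $\bZ$, and let $x\in\calX(R)$ correspond to the $(\varphi,\Gamma)$-module $D$. Then, naturally in the discrete $R$-module $M$,
\[
T_x\calX(M)\simeq\calC(\End D)\otimes_RM[1].
\]
\end{prop}

\begin{proof}
The functor $M\mapsto\tA^n_M$ is exact. By \eqref{texact}, the functor $R\mapsto\tA^n_R$ therefore preserves truncations, surjections on $\pi_0$, and pullbacks along such surjections. The stack $B\GL_d$ of vector bundles is cohesive. This follows from the corresponding properties of connective modules \cite[Theorem 16.2.0.2, Proposition 19.2.1.5]{Lur18} by passing to dualizable objects. By Proposition \ref{cyclotomic}, $\calX$ is a limit of the functors $R\mapsto B\GL_d(\tA^n_R)$, so it is cohesive.

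For a connective $C$-module $N$, the fiber of $B\GL_d(C\oplus N)\to B\GL_d(C)$ over $P$ is naturally $\Omega^\infty(\End P\otimes_CN[1])$. We apply this to $\tA^n_{R\oplus M[i]}=\tA^n_R\oplus\tA^n_M[i]$. Writing $E=\End D$, we obtain
\[
T_x\calX(M)[-1]\simeq\Tot\big((E\otimes_{\bfA_R}\tA^\bullet_M)^{\varphi=1}\big).
\]
Put $E_M=E\otimes_{\bfA_R}\bfA_M$. Use the $\varphi$-equivalences \eqref{decomplete} for the ring $R\oplus M$, and take the summand belonging to $M$. The right hand side becomes $(\Tot C(\Gamma^\bullet,E_M))^{\varphi=1}$.

Evaluation of $1$-cochains at $\gamma$ is a $\varphi$-equivariant map
\[
\Tot C(\Gamma^\bullet,E_M)\to[E_M\xrightarrow{\gamma-1}E_M].
\]
It is a quasi-isomorphism. Indeed, for a discrete $\Gamma$-module killed by a power of $p$ this is the usual computation of the cohomology of $\bZ_p$. As $\Gamma$ is compact, $E_M$ has a countable basis of $\Gamma$-stable open subgroups. So it is the limit of a tower of surjections of such modules, and we may pass to the limit. Thus $T_x\calX(M)\simeq\calC(E_M)[1]$.

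It remains to see that $\calC(E)\otimes_RM\to\calC(E_M)$ is an equivalence. If $M$ is finitely generated, then $\bfA_R\otimes_RM=\bfA_M$ because $R$ is Noetherian, and this is clear. Both sides commute with filtered colimits in $M$. For the target, this follows from Lemma \ref{lattice} and Corollary \ref{three}(2), applied to the rings $R\oplus M_i$.
\end{proof}

\subsection{\texorpdfstring{Classicality of $\calX$}{Classicality of X}}

Let $A$ be a discrete Noetherian ring and $I$ an ideal containing $p$. Let $(\Spf A)(R)\subset\Map(A,R)$ be the union of the components on which $I$ becomes nilpotent in $\pi_0R$. By Lemma \ref{spf},
\begin{equation}\label{spfeq}
\Spf A\simeq\varinjlim_m\Spec(A/I^m)\simeq\Lan(\cl\Spf A).
\end{equation}
The prestack $\Spf A$ is cohesive: the first condition follows from its definition, and the second from \eqref{spfeq}.

\begin{dfn}
A \emph{chart} is a smooth morphism $\cl\Spf A\to\XEG$, representable by algebraic spaces, where $A$ is Noetherian and $I$-adically complete and $A/I$ is of finite type over $\bF_p$.
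\end{dfn}

By \eqref{spfeq} and Theorem \ref{main1}, a chart extends uniquely to a map $\Spf A\to\calX$. Being smooth, a chart has the lifting property for square-zero extensions of discrete rings. We refer to this as \emph{classical lifting}.

\begin{prop}\label{key}
For every chart, the map $f:V=\Spf A\to\calX$ is formally smooth.
\end{prop}

\begin{proof}
Let $v_m\in V(A/I^m)$ be the tautological point. In Steps 1--3 we fix a maximal ideal $\frakm\supset I$ of $A$. Its residue field $\bF$ is finite. Let $v\in V(\bF)$ be the corresponding point, let $\bar\rho$ be the representation given by $x=f(v)$, and put $h^i=\dim H^i(G_K,\ad\bar\rho)$. By Proposition \ref{tangent} and Theorem \ref{EG}(3),
\begin{equation}\label{TX}
\dim T^1_x\calX(\bF)=h^2,\qquad T^i_x\calX(\bF)=0\quad(i\geq2).
\end{equation}

\textbf{Step 1}: the map $T^i_vV(\bF)\to T^i_x\calX(\bF)$ is surjective for $i=0$ and injective for $i=1$.

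The first claim is classical lifting for $\bF[\epsilon]\to\bF$. For the second, let $\eta\in T^1_vV(\bF)$ have image zero. By \eqref{spfeq}, $\eta$ is represented by a map $A/I^m\to\bF\oplus\bF[1]$ for some $m$. Equivalently, under (T2) we have $\eta=\delta_*v_m$ for a section $\delta:A/I^m\to A/I^m\oplus\bF[1]$. By (T3), the point $f(v_m)$ lifts to $(A/I^m)_\delta$. This ring is discrete, so $v_m$ lifts too, by classical lifting. By (T3) again, $\eta=0$.

\textbf{Step 2}: we compute a codimension. For a complete Noetherian local $W(\bF)$-algebra $S$ with residue field $\bF$, put
\[
r(S)=\dim_\bF\frakm_S/(p,\frakm_S^2),\qquad c(S)=1+r(S)-\dim S.
\]
The number $c(S)$ does not change when we adjoin power series variables. Now let $S$ be the $\frakm$-adic completion of $A$. We claim that $c(S)=h^2$.

By Theorem \ref{EG}(3), the chart gives a lift $\rho:G_K\to\GL_d(S)$ of $\bar\rho$. Let $Z$ be a $d\times d$ matrix of variables. The lift $(1+Z)\rho(1+Z)^{-1}$ defines a map $R^\square_{\bar\rho}\to S[[Z]]$. Over an Artinian local ring with residue field $\bF$, a point of $S[[Z]]$ consists of a deformation of $v$, a lift of $\bar\rho$, and an isomorphism between the two resulting representations which lifts the identity. So classical lifting says that $R^\square_{\bar\rho}\to S[[Z]]$ is a formally smooth map of complete local rings. Hence $S[[Z]]$ is a power series ring over $R^\square_{\bar\rho}$, and $c(S)=c(R^\square_{\bar\rho})$.

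We have $r(R^\square_{\bar\rho})=\dim Z^1(G_K,\ad\bar\rho)=d^2-h^0+h^1$. Theorem \ref{BIP} and Tate's formula $h^0-h^1+h^2=-d^2[K:\bQ_p]$ now give
\[
c(S)=h^1-h^0-d^2[K:\bQ_p]=h^2.
\]

\textbf{Step 3}: $T^i_vf(\bF)=0$ for all $i\geq1$.

Write $S=P/J$ with $P=W(\bF)[[y_1,\dots,y_r]]$ and $r=r(S)$. Then $J\subset(p,\frakm_P^2)$, and $J$ has height $c(S)=h^2$. By flat base change, $L_{S/A}\otimes\bF$ and $L_{P/\bZ[y_1,\dots,y_r]}\otimes\bF$ vanish. So $T^i_vV(\bF)=\Ext^i_S(L_{S/\bZ},\bF)$, and $L_{P/\bZ}\otimes\bF=\bigoplus_j\bF\,dy_j$ sits in degree $0$. Derivations $P\to\bF$ kill $J$, so the transitivity triangle of $\bZ\to P\to S$ gives
\[
T^1_vV(\bF)=\Hom(J/\frakm_PJ,\bF),\qquad T^i_vV(\bF)=\Ext^i_S(L_{S/P},\bF)\quad(i\geq2).
\]
Krull's height theorem, Step 1 and \eqref{TX} yield
\[
h^2=\operatorname{ht}J\leq\dim J/\frakm_PJ=\dim T^1_vV(\bF)\leq\dim T^1_x\calX(\bF)=h^2.
\]
So both inequalities are equalities. The second shows that $T^1_vV(\bF)\to T^1_x\calX(\bF)$ is bijective. The first shows that $J$ is generated by a regular sequence, as $P$ is regular. Then $L_{S/P}=(J/J^2)[1]$ with $J/J^2$ free, so $T^i_vV(\bF)=0$ for $i\geq2$. Together with \eqref{TX} and the surjectivity in Step 1, the long exact sequence gives the claim.

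\textbf{Step 4}: we pass to all points. Every point of $V$ with values in a discrete ring factors through some $v_m$. By (T2) it is therefore enough to show that the functor $H=T^i_{v_m}f$ on modules over $R=A/I^m$ is zero for $i\geq1$.

The ring $R$ is of finite type over each of the Noetherian rings $\bZ$ and $A$. So $L_{R/\bZ}$ and $L_{R/A}$ are pseudo-coherent, and hence so is $L_{A/\bZ}\otimes_AR$. It follows that the functors
\[
T^j_{v_m}V=\Ext^j_R(L_{A/\bZ}\otimes_AR,-)
\]
commute with filtered colimits and preserve finitely generated modules. The functors $T^j_{f(v_m)}\calX$ have the same two properties, by Proposition \ref{tangent} and Theorem \ref{EG}(2). By the long exact sequence, so does $H$. Moreover $H$ is half-exact by (T1), and it vanishes on the residue fields of all maximal ideals by Step 3 and (T2). Lemma \ref{nakayama} gives $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
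By Theorem \ref{EG}(1) there is a surjective chart $Y_0=\cl\Spf A\to\XEG$. Let $Y_\bullet$ be its \v{C}ech nerve in classical prestacks. Each $Y_n\to\XEG$ is again a chart. Indeed, it is representable and smooth, and the first projection $Y_n\to Y_0$ is smooth and affine because $\XEG$ has affine diagonal. So $Y_n$ is given by a compatible system of smooth $A/I^m$-algebras. Their limit $A_n$ is Noetherian and $I$-adically complete, and $Y_n=\cl\Spf A_n$.

Put $U_n=\Lan Y_n=\Spf A_n$. By Proposition \ref{key}, each $U_n\to\calX$ is formally smooth. Hence so is the $(n+1)$-fold fiber product of $U_0$ over $\calX$. The natural map
\[
U_n\to U_0\times_\calX\cdots\times_\calX U_0
\]
is an equivalence on discrete rings by Theorem \ref{main1}. By Lemma \ref{postnikov}(2) it is an equivalence. Thus $U_\bullet$ is the \v{C}ech nerve of $U_0\to\calX$.

A smooth surjection has sections \'etale locally, so $Y_0\to\XEG$ is \'etale locally surjective. \'Etale covers of $\pi_0R$ lift to \'etale covers of $R$, so Lemma \ref{postnikov}(1) shows that $U_0\to\calX$ is \'etale locally surjective too. Therefore
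\[
|Y_\bullet|^\#\simeq\XEG\qquad\text{and}\qquad|U_\bullet|^\#\simeq\calX.
\]
Finally, the functor $(\Lan-)^\#$ is left adjoint to restriction to $\Nilp$, and restriction takes sheaves to sheaves. So $(\Lan-)^\#$ preserves colimits and inverts the map $|Y_\bullet|\to\XEG$. We conclude that $(\Lan\XEG)^\#\simeq|U_\bullet|^\#\simeq\calX$.
\end{proof}

\appendix
\section{Two lemmas on Noetherian rings}

Both lemmas are known, and we include the proofs for completeness. The first is \cite[Proposition 2.1.4]{HP23}; see also \cite{GR14}. It holds for rings $R$ that are not truncated, which is why Theorem \ref{main2} needs no nilcompletion.

\begin{lem}\label{spf}
Let $I$ be an ideal of a discrete Noetherian ring $A$, and let $R$ be an animated ring. Then $\varinjlim_m\Map(A/I^m,R)$ is the union of the components of $\Map(A,R)$ on which $I$ becomes nilpotent in $\pi_0R$.
\end{lem}

\begin{proof}
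If $I=(x_1,\dots,x_r)$, the ideals $(x_1^{m_1},\dots,x_r^{m_r})$ are cofinal with the powers of $I$. Treating one generator at a time, we reduce to $I=(x)$. Fix a map $A\to R$ under which $x$ is nilpotent. We must show that $\varinjlim_m\Map_A(A/x^m,R)$ is contractible.

Let $K_m=A\otimes_{\bZ[y]}\bZ[y]/y^m$, where $y\mapsto x$. Then $\Map_A(K_m,R)$ is the anima of paths from $x^m$ to $0$ in $R$, and the transition maps are induced by multiplication by $x$. These anima are nonempty for large $m$, and $x$ acts nilpotently on $\pi_*R$. So their colimit is contractible.

It remains to see that the towers $(K_m)$ and $(A/x^m)$ are pro-isomorphic. The \v{C}ech nerve of the surjection $\bZ[y]\to\bZ[y]/y^m$ is a simplicial $\bZ[y]$-algebra resolving $\bZ[y]/y^m$. In degree $j$ it is the free module $\bZ[y]\oplus(y^m)^{\oplus j}$. So its termwise base change to $A$ models $K_m$. This model surjects onto the \v{C}ech nerve of $A\to A/x^m$, which models $A/x^m$. The kernel is $A[x^m]^{\oplus j}$ in degree $j$, and the transition map from $m+c$ to $m$ acts on the kernels by $x^c$. As $A$ is Noetherian, this is zero for some $c$ independent of $m$ and $j$.
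\end{proof}

The second is a form of Nakayama's lemma for half-exact functors; compare \cite{OB72}.

\begin{lem}\label{nakayama}
Let $R$ be a Noetherian ring. Let $H$ be an $R$-linear half-exact endofunctor of the category of discrete $R$-modules, which commutes with filtered colimits and preserves finitely generated modules. If $H(R/\frakm)=0$ for all maximal ideals $\frakm$, then $H=0$.
\end{lem}

\begin{proof}
It is enough to show that $H$ kills cyclic modules. If it does not, let $J$ be maximal among the ideals with $N=H(R/J)\neq0$. For $g\notin J$ we have $H(R/(J,g))=0$. So the sequence
\[
0\to R/(J:g)\xrightarrow{\ g\ }R/J\to R/(J,g)\to0
\]
shows that $H(R/(J:g))\to N$ is surjective. By maximality $(J:g)=J$, and then $gN=N$. As $J$ is not a maximal ideal, every maximal ideal $\frakm$ contains some $g\notin J$. Thus $\frakm N=N$ for all $\frakm$. Since $N$ is finitely generated, $N=0$, a contradiction.
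\end{proof}

\end{document}
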